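\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ult}{\underline{\tilde\lambda}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
{\bf\Large Grassmannian integral for unconstrained gauge invariant off-shell amplitudes in $\mathcal{N}=4$ SYM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study tree-level amplitudes in $\mathcal{N}=4$ SYM with any number of on-shell particles and any number of elementary fields dressed by semi-infinite light-like Wilson lines. Unlike reggeized gluons, these gauge invariant off-shell legs carry unconstrained momenta and the whole supermultiplet. We prove a Grassmannian integral representation for them, with three columns per off-shell leg, determine its contour and evaluate it in momentum twistors. When every momentum is orthogonal to its Wilson line, the result reduces to the formula conjectured by Bork and Onishchenko, which is thereby proved for all multiplicities and helicities. When the Wilson lines become parallel, it gives all fully off-shell tree-level Green functions of the light-cone superfield.
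\end{abstract}

\tableofcontents

\section{Introduction}

Tree-level scattering in $\mathcal{N}=4$ SYM is by now understood in great detail. The developments that began with twistor string theory \cite{Witten} produced BCFW recursion \cite{BCFW}, dual superconformal symmetry \cite{DHKS} and momentum twistors \cite{Hodges}. They led to a representation of all tree amplitudes as contour integrals over Grassmannians \cite{ACCK,MS,AllLoop,Positive}.

It is natural to ask how far from the mass shell this description extends. Grassmannian integrals are known for form factors of the stress-tensor multiplet \cite{FMNW}, and other types of Grassmannians have recently been applied to cosmological and conformal correlators \cite{Cosmo,Conf}. Closer to ordinary Green functions are the gauge invariant off-shell amplitudes, or reggeon amplitudes, of high-energy factorization \cite{Lipatov,HKK,Kotko,vH}. In them each off-shell gluon is an infinite light-like Wilson line.

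Bork and Onishchenko conjectured a Grassmannian integral for one such insertion \cite{BO1} and then for any number of them \cite{BO2}. They checked it on examples and left the general integration contour as an open problem. The same integral was later obtained from a conjectured ambitwistor string vertex operator, which defines a gluing operation on on-shell amplitudes \cite{BO3}. Bolshov, Bork and Onishchenko \cite{BBO} used this operation to derive the off-shell BCFW recursion from the on-shell one. They also found that it acts on the ratio function by a shift of one momentum twistor, and conjectured that it extends to loop integrands.

All these results on reggeon amplitudes share two restrictions. An infinite Wilson line with direction $p$ carries only momenta $K$ with $p\cdot K=0$, and it describes a single state, a gluon polarized along $p$. The purpose of this paper is to remove both. Our off-shell legs are the sixteen physical fields of the theory dressed by semi-infinite Wilson lines. Each leg has its own direction and an arbitrary momentum. We derive a Grassmannian integral for any number of such legs from the Feynman rules. Reggeon amplitudes and light-cone gauge Green functions are two limits of it.

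Several ingredients are borrowed. The dressed fields are the building blocks of soft-collinear effective theory, and our power counting is of the kind used there \cite{SCET}. Replacing a reggeized gluon by two very energetic on-shell particles is the method of \cite{HKK}. For a \emph{single} dressed field, our replacement by three particles is collinear factorization \cite{CG} seen in a boosted frame. The relation of $1\to m$ splitting to the $(m+3)$-point amplitude was used in \cite{Hexagon} for $m=3$, and in \cite{HJYZ} for squared amplitudes with any $m$. To our knowledge the formula with several unconstrained legs, its Grassmannian integrand and the theorem on its contour are new.

The paper is organized as follows. Section 2 contains the definitions and the statement of the result. In section 3 we compare it with Feynman diagrams on examples, using spinor helicity variables and momentum twistors. Section 4 contains the proof, and section 5 our conclusion. Appendix \ref{appA} shows that for reggeon amplitudes the contour can be followed one BCFW term at a time.

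\section{Unconstrained off-shell amplitudes and regulated integral over Grassmannian}

All amplitudes below are tree-level, connected and color ordered. We absorb the coupling in $D=\partial+A$ and use $2p_a\cdot p_b=\la ab\ra[ba]$. For a vector $K$, the dotted spinors $\la a|K$ satisfy
\begin{equation}\label{KK}
\la p|K|p]=2p\cdot K,\qquad \big[\la a|K\,,\la b|K\big]=-\la ab\ra K^2 .
\end{equation}

Let $p=\lambda_p\lt_p$ be light-like. The semi-infinite Wilson line with direction $p$ is the solution of $p\cdot D\,U_p=0$ given by
\begin{equation}\label{U}
U_p=\sum_{s\ge0}\Big(-\frac{1}{p\cdot\partial}\;p\cdot A\Big)^s\,1 .
\end{equation}
The prescription for $1/p\cdot\partial$ plays no role at generic momenta. The dressed fields
\begin{equation}\label{dressed}
\hat A_\mu=U_p^{-1}D_\mu U_p,\qquad \hat X=U_p^{-1}XU_p\quad (X=\psi,\bar\psi,\phi)
\end{equation}
are invariant under gauge transformations that are trivial at infinity. They obey $p\cdot\hat A=0$ and coincide with the elementary fields in the gauge $p\cdot A=0$.

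Any momentum with $p\cdot K\ne0$ can be written as
\begin{equation}\label{flat}
K=\lambda\lt+\zeta p,\qquad \lambda=\frac{K|p]}{2p\cdot K},\qquad \lt=\la p|K,\qquad \zeta=\frac{K^2}{2p\cdot K},
\end{equation}
so that $\la p\lambda\ra=1$. With $\epsilon_+=\sqrt2\,\lambda_p\lt$ and $\epsilon_-=\sqrt2\,\lambda\lt_p/(2p\cdot K)$, we collect the Fourier modes of momentum $K$ into a dressed version of the light-cone superfield \cite{LC}:
\begin{align}\label{Phi}
\Phi_p(K,\eta)={}&\epsilon_+\cdot\hat A+\eta_A\la p\,\hat\psi^A\ra+\frac12\eta_A\eta_B\,\hat\phi^{AB}\nonumber\\
&+\frac{1}{3!}\epsilon^{ABCD}\eta_A\eta_B\eta_C\frac{[p\,\hat{\bar\psi}_D]}{2p\cdot K}+\eta^4\,\epsilon_-\cdot\hat A .
\end{align}
A constant factor in each component is left implicit. It is fixed by requiring that the residue at $K^2=0$ of an amplitude containing $\Phi_p$ be the amplitude with the on-shell superstate $\Omega(\lambda,\lt,\eta)$. On-shell superamplitudes are normalized to factorize as $\int d^4\eta\,A_LA_R/K^2$.

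The off-shell gluon of \cite{BO1,BO2} is defined only for $p\cdot K=0$, where $\la p|K=\kappa^*\lt_p$. With the same implicit constant as in the first term of (\ref{Phi}), it is
\begin{equation}\label{W}
\mathcal{W}_p(K)=-\sqrt2\,(p\cdot A\,U_p)(K).
\end{equation}
Since $p\cdot A\,U_p=-p\cdot\partial U_p$, this is the Fourier transform of the infinite Wilson line with $\delta(p\cdot K)$ removed.

We consider amplitudes $A^*_{m+n}$ with $m$ on-shell superstates and $n$ operator insertions, in any color order. Each insertion is either $\Phi_{p_j}(K_j,\eta_j)$ or $\mathcal{W}_{p_j}(K_j)$. For an on-shell leg both $p_i$ and $K_i$ denote its momentum. We assume $n\ge2$, or $n=1$ and $m\ge2$. The kinematics is generic, subject only to the conditions already stated and to momentum conservation. The part of Grassmann degree $4(k-n)$ is denoted by $A^*_{k,m+n}$.

To write the integral we give each leg a block of $r$ consecutive columns, where $r=1$ for an on-shell state, $r=2$ for $\mathcal{W}$ and $r=3$ for $\Phi$. Let $N$ be the total number of columns. An on-shell column carries its usual data $(\lambda_i,\lt_i,\eta_i)$. For an insertion $\Phi_p(K,\eta)$ we choose a generic spinor $\xi$ with $\la p\xi\ra=1$ and a Grassmann variable $\eta_p$, and put
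\begin{equation}\label{data}
\ul=(\lambda_p,\;\xi,\;0),\qquad \ult=(-\la\xi|K,\;\la p|K,\;\lt_p),\qquad \ue=(\eta_p,\;\eta,\;0).
\end{equation}
For $\mathcal{W}_p(K)$ we drop the third column and set $\eta=0$. In both cases the block has total momentum $K$. For $2\le k\le N-2$ we define
\begin{equation}\label{Omega}
\Omega^k_N[\Gamma]=\int_\Gamma\frac{d^{k\times N}C}{\mathrm{Vol}[GL(k)]}\prod_{j}Reg.(j)\;
\frac{\delta^{k\times2}(C\cdot\ult)\,\delta^{k\times4}(C\cdot\ue)\,\delta^{(N-k)\times2}(C^\perp\cdot\ul)}{(1\cdots k)(2\cdots k+1)\cdots(N\,1\cdots k-1)} ,
\end{equation}
where $j$ runs over the insertions. If $a$ is the first column of the block, then
\begin{align}
\mathcal{W}:\quad Reg.&=\frac{1}{\kappa^*}\,\frac{(a{+}1\;\,a{+}2\cdots a{+}k)}{(a\;\,a{+}2\cdots a{+}k)},\label{Reg2}\\
\Phi:\quad Reg.&=-\frac{(a{+}1\;\,a{+}2\;\,a{+}3\cdots a{+}k)}{(a\;\,a{+}1\;\,a{+}3\cdots a{+}k)}\;
\frac{(a{+}2\;\,a{+}3\cdots a{+}k{+}1)}{(a\;\,a{+}3\cdots a{+}k{+}1)} .\label{Reg3}
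\end{align}
The numerators are to be cancelled against the denominator of (\ref{Omega}). The function (\ref{Reg2}) is that of \cite{BO2}, with the sign used in the examples there. Both functions express one rule: \emph{a minor that contains only the last $s$ columns of a block has them replaced by the first $s$ columns}. We write $\nu$ for the product of the remaining factors, $1/\kappa_j^*$ for each $\mathcal{W}$ and $-1$ for each $\Phi$.

The contour is described by splitting the blocks. In every block replace the columns $c_1,\dots,c_r$ by
\begin{equation}\label{splitC}
c_1+st\,c_2+(st)^2c_3,\qquad s=1,\dots,r,
\end{equation}
omitting the columns that the block does not have. Let $M_i(t)$ be the $i$th consecutive minor of the new matrix, divided by $t$ for each block from which it takes exactly two columns and by $2t^3$ for each block from which it takes three. Then $M_i(t)$ is a polynomial in $t$, and $M_i(0)$ is the minor prescribed by the rule above.

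Finally we introduce momentum twistors. Let leg $i$ lie between the dual points $(x_i,\theta_i)$ and $(x_{i+1},\theta_{i+1})$. Here $x_i-x_{i+1}=K_i$, and $\theta_i-\theta_{i+1}$ is the sum of $\ul\,\ue$ over the block. An on-shell leg has the usual supertwistor $(\lambda_i,\la i|x_i,\la i\theta_i\ra)$. An insertion $\Phi$ has three,
\begin{equation}\label{Z}
\begin{gathered}
\cZ_j^-=(\lambda_{p_j},\la p_j|x_j,\la p_j\theta_j\ra),\qquad \cZ_j^0=(0,\lt_{p_j},0),\\
\cZ_j^+=(\lambda_{p_j},\la p_j|x_{j+1},\la p_j\theta_{j+1}\ra),
\end{gathered}
\end{equation}
in this order, and an insertion $\mathcal{W}$ has only $\cZ_j^-$ and $\cZ_j^+$. Geometrically, $\mathcal{W}$ is a cusp of the dual polygon placed at null infinity, while $\Phi$ is a whole edge placed there. Let $\cP_{k,N}=A_{k,N}/A_{2,N}$ be the on-shell tree ratio function.

Our result is that for all $m$, $n$, $k$ and all orderings of the legs
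\begin{align}
A^*_{k,m+n}&=\prod_{j}\frac{\partial^4}{\partial\eta_{p_j}^4}\;\Omega^k_N[\Gamma_{tree}]\label{main1}\\
&=\nu\prod_{j}\frac{\partial^4}{\partial\eta_{p_j}^4}\left(
\frac{\delta^4(\sum K_i)\,\delta^8(\ul\cdot\ue)}{\la p_1p_2\ra\la p_2p_3\ra\cdots\la p_{m+n}p_1\ra}\;\cP_{k,N}(\cZ)\right).\label{main2}
\end{align}
The amplitude vanishes unless $2\le k\le N-2$. The ratio function is regular at the twistors (\ref{Z}), so (\ref{main2}) involves no limit. The contour has the following properties.
\begin{enumerate}
\item[(i)] $\Gamma_{tree}$ is a finite combination, with rational coefficients, of iterated residue contours of the integrand (\ref{Omega}) itself.
\item[(ii)] To integrate over it, replace $M_i(0)$ by $M_i(t)$, add the residues of any BCFW representation of the on-shell amplitude $A_{k,N}$, and set $t=0$. This rule, for arbitrary $\ue$, fixes the homology class of $\Gamma_{tree}$ uniquely among combinations of type (i).
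\item[(iii)] If all insertions are $\mathcal{W}$, each term of the BCFW recursion (\ref{BCFW}) is separately finite at $t=0$, and $\Gamma_{tree}$ splits into contours for the individual terms.
\end{enumerate}

When all insertions are $\mathcal{W}$, equation (\ref{main1}) is the conjecture of \cite{BO2}, and (i)--(iii) answer the question about the contour raised there. In this case (\ref{main2}) is equivalent to the twistor shift found in \cite{BO2,BBO}.

When all insertions are $\Phi$, we also obtain ordinary Green functions. In Feynman gauge the only denominators of $A^*$ are $\ell^2$ and $p_j\cdot\ell$, where $\ell$ is a sum of external momenta. Hence $A^*$ is regular when the directions $p_j$ tend to a common $p$. At that point all Wilson lines disappear in the gauge $p\cdot A=0$. Therefore
\begin{equation}\label{Green}
\la\Phi(K_1,\eta_1)\cdots\Phi(K_n,\eta_n)\ra_{p\cdot A=0}
=\lim_{p_j\to p}\;\sum_k\prod_{j=1}^n\frac{\partial^4}{\partial\eta_{p_j}^4}\,\Omega^k_{3n}[\Gamma_{tree}]
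\end{equation}
for generic off-shell momenta. The gluon components of (\ref{Green}) are the tree-level Green functions of the transverse gluons of pure Yang--Mills theory.

\section{Examples and checks}

The reggeon amplitudes computed in \cite{BO2} are special cases of (\ref{main1}), so here we consider only insertions of $\Phi$. We omit the momentum conservation delta function.

\subsection{Spinor helicity representation}

For $k=2$ the delta functions set $C=\ul$. With one insertion the denominator becomes $\la p1\ra\la12\ra\cdots\la mp\ra\la p\xi\ra^2$, and
\begin{equation}
A^*_{2,m+1}=-\frac{\delta^4\big(\eta+\sum_i\la p\,i\ra\eta_i\big)}{\la p1\ra\la12\ra\cdots\la mp\ra}.
\end{equation}
Up to a constant phase, the $\eta^4$ component is the Berends--Giele current of $m$ positive helicity gluons \cite{BG} contracted with $\epsilon_-$.

Next take the correlator of $\Phi_p(K,\eta_1)$ and $\Phi_q(-K,\eta_2)$. For $k=2$ we find
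\begin{equation}
A^*_{2,0+2}=-\la pq\ra^2=\frac{\epsilon_+^{(1)}\cdot\epsilon_+^{(2)}}{K^2},
\end{equation}
where the second equality follows from (\ref{KK}). This is the expected gluon propagator.

For $k=3$ the integral is over $Gr(3,6)$ and has the denominator
\begin{equation}
(123)\,(124)^2\,(145)^2\,(456).
\end{equation}
The matrix $C$ consists of the two rows $\ul$ and a third row $(0,z,w_3,0,1,w_6)$. The condition $C\cdot\ult=0$ gives
\begin{equation}
w_3=\frac{\la q|K|q]-z\la p|K|q]}{[pq]},\qquad w_6=\frac{z\la p|K|p]-\la q|K|p]}{[pq]} .
\end{equation}
The minors are $(123)=w_3$, $(456)=w_6$, $(124)=-z\la pq\ra$ and $(145)=\la pq\ra$. The Jacobian is $\la pq\ra/[pq]$ up to orientation, and the $\eta_{p_j}$ derivatives give $\la pq\ra^4$. Thus
\begin{equation}
A^*_{3,0+2}=\oint\frac{dz}{2\pi i}\,
\frac{\la pq\ra[pq]\;\delta^4(z\eta_1+\eta_2)}{z^2\,\big(z\la p|K|p]-\la q|K|p]\big)\big(z\la p|K|q]-\la q|K|q]\big)} .
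\end{equation}
The on-shell contour encircles the zeros of $M_2$, $M_4$ and $M_6$. At $t=0$ the first and the last merge into the double pole at $z=0$, and the second becomes the zero of $w_6$. The term of order $z^e$ in $\delta^4(z\eta_1+\eta_2)$ therefore has the coefficient
\begin{equation}\label{prop}
\frac{1}{K^2}\left(\frac{\la q|K|p]}{\la p|K|p]}\right)^{e-2}\ \ (e\ge2),\qquad
\frac{1}{K^2}\left(\frac{\la p|K|q]}{\la q|K|q]}\right)^{2-e}\ \ (e\le2).
\end{equation}
These are the scalar, gluino and gluon propagators projected as in (\ref{Phi}). For instance, the value at $e=4$ is $\epsilon_-^{(1)}\cdot\epsilon_+^{(2)}/K^2$. The double pole contributes for $e=0,1$. It shows that property (iii) does not extend to several insertions of $\Phi$.

\subsection{Momentum twistor representation}

If the line $(i\;i{+}1)$ corresponds to the point $x$, our four-bracket is
\begin{equation}\label{bracket}
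\la i\;i{+}1\;Z\,Z'\ra=-\la i\;i{+}1\ra\,\big[\mu-\la\lambda|x\,,\;\mu'-\la\lambda'|x\big],\qquad Z=(\lambda,\mu).
\end{equation}
Consider the scalar components of $\Phi_p(K_1,\eta_1)$ and $\Phi_q(K_2,\eta_2)$, followed by positive helicity gluons $3,\dots,m+2$. Here $k=3$. Put $x_2=0$ and $\theta_1=0$, and write $c=\cZ_1^+$, $a=\cZ_2^-$, $b=\cZ_2^0$. The only nonzero fermionic components are $\chi_c=-\eta_1$ and $\chi_a=\eta_2$.

In $\cP_{3,N}=\sum_{i<j}[c\;i\;i{+}1\;j\;j{+}1]$ only the terms $[c\,a\,b\,j\,j{+}1]$ contain $\eta_1^2\eta_2^2$. Their coefficients are
\begin{equation}
\frac{\la a\,b\,j\,j{+}1\ra\la b\,j\,j{+}1\,c\ra}{\la c\,a\,b\,j\ra\la j\,j{+}1\,c\,a\ra\la j{+}1\,c\,a\,b\ra}.
\end{equation}
The term with $(j,j{+}1)=(\cZ_1^-,\cZ_1^0)$ vanishes. Evaluating the others with (\ref{bracket}), we obtain for every $m$
\begin{equation}\label{scalars}
A^*=\frac{1}{\la q3\ra\la34\ra\cdots\la m{+}2\;p\ra}\sum_{j=2}^{m+2}
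\frac{\la j\;j{+}1\ra\,\la q|y_j|q]\,\la p|y_j|q]}{y_j^2\,\la j|y_j|q]\,\la j{+}1|y_j|q]},
\end{equation}
where $y_j=K_2+p_3+\dots+p_j$, $\lambda_2\equiv\lambda_q$ and $\lambda_{m+3}\equiv\lambda_p$.

For $m=0$ this is $1/K^2$, in agreement with (\ref{prop}). For $m=1$ the two terms have opposite residues at $\la3|K_2|q]=0$, by (\ref{KK}). The sum is therefore independent of $|q]$, which we may replace by $|3]$. The Schouten identity then gives
\begin{equation}\label{three}
A^*=\frac{\la p|K_2|3]}{\la3p\ra K_1^2K_2^2}+\frac{\la qp\ra}{\la q3\ra\la3p\ra K_1^2}.
\end{equation}
There are three Feynman diagrams, in which the gluon is emitted from the scalar or from one of the Wilson lines. For polarization $e$ their sum is
\begin{equation}
\frac{2e\cdot K_2}{K_1^2K_2^2}+\frac{e\cdot q}{(p_3\cdot q)\,K_1^2}-\frac{e\cdot p}{(p_3\cdot p)\,K_2^2}.
\end{equation}
It vanishes for $e=p_3$, and for $e=\lambda_p\lt_3/\la3p\ra$ it equals (\ref{three}).

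\section{Off-shell amplitudes and auxiliary on-shell particles}

We now prove the statements of section 2. We use three known facts about on-shell tree amplitudes \cite{Hodges,MS,AllLoop,Positive}.

First, $\cP_N=\sum_k\cP_{k,N}$ is rational and of weight zero in each supertwistor. Its only singularities are simple poles at the zeros of the \emph{physical brackets} $\la i\;i{+}1\;j\;j{+}1\ra$ with four distinct labels.

Second, it obeys the BCFW recursion
\begin{align}\label{BCFW}
\cP(1,\dots,N)=\cP(1,\dots,N{-}1)+\sum_{j=3}^{N-2}&[1\;j{-}1\;j\;N{-}1\;N]\;\cP(1,\dots,j{-}1,I_j)\nonumber\\
&\times\cP(I_j,j,\dots,N{-}1,\hat N_j),
\end{align}
with $\cP_3=\cP_4=1$, $I_j=(j{-}1\;j)\cap(N{-}1\;N\;1)$, $\hat N_j=(N{-}1\;N)\cap(1\;j{-}1\;j)$ and
\begin{equation}
[abcde]=\frac{\delta^4(\chi_a\la bcde\ra+\text{cyclic})}{\la abcd\ra\la bcde\ra\la cdea\ra\la deab\ra\la eabc\ra}.
\end{equation}

Third, for generic kinematics each BCFW term of $A_{k,N}$ is an iterated residue of the integral (\ref{Omega}) without $Reg.$ factors. The residue is taken at a point that depends rationally on the external data.

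\subsection{Splitting of off-shell legs}\label{split}

For a block of $r$ columns let $\tau_s=st$, and let $g$ be the $r\times r$ Vandermonde matrix $g_{us}=\tau_s^{u-1}$. We define $r$ on-shell particles by
\begin{equation}\label{aux}
\lambda=\ul\,g,\qquad \lt=g^{-1}\ult,\qquad \eta=g^{-1}\ue .
\end{equation}
They have the same total momentum and supermomentum as the block. For $r=3$ and $\{s,u,v\}=\{1,2,3\}$,
\begin{equation}\label{aux3}
\lambda_s=\lambda_p+\tau_s\xi,\qquad
\lt_s=\frac{\tau_u\tau_v\,\ult_1-(\tau_u+\tau_v)\,\ult_2+\ult_3}{(\tau_s-\tau_u)(\tau_s-\tau_v)},
\end{equation}
and $\eta_s$ is given by the same formula as $\lt_s$. Splitting each insertion with its own parameter $t_j$, we define
\begin{equation}\label{F}
F(t)=\prod_jt_j^{\,r_j-1}\;A_{k,N}(\lambda,\lt,\eta).
\end{equation}
We claim that $F$ is regular at $t_j=0$, jointly in all $t_j$. This holds even if all $N$ entries of $\ue$ are left arbitrary, as we will need in section \ref{contour}.

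The prefactor in (\ref{F}) cancels the Parke--Taylor brackets $\la s\;s{+}1\ra=t_j$ inside the blocks. The other Parke--Taylor brackets tend to $\la p_ip_{i+1}\ra$. The first and last supertwistors of a block tend to $\cZ^-$ and $\cZ^+$. If $(x,\theta)$ is the dual point preceding a triple, its middle supertwistor is
\begin{equation}
\cZ_2=\big(\lambda_2,\;\la2|x+t\lt_1,\;\la2\theta\ra+t\eta_1\big)=\frac{1}{2t}\Big((0,\lt_p,\ue_3)+O(t)\Big).
\end{equation}
The factor $1/2t$ drops out of $\cP$.

It remains to check the physical brackets at the configuration (\ref{Z}). Its lines are the finite points $x_i$ and the lines $(Z_j^\pm Z_j^0)$. For an insertion $\mathcal{W}$ the line $(Z_j^-Z_j^+)$ is also of the latter form, because $Z_j^--Z_j^+=\kappa_j^*Z_j^0$. Up to nonzero factors the physical brackets are therefore
\begin{equation}\label{poles}
(x_i-x_l)^2,\qquad p_j\cdot(x_i-x_j),\qquad p_j\cdot(x_i-x_{j+1}),\qquad p_j\cdot p_l .
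\end{equation}
For non-adjacent lines none of these vanishes at generic kinematics. Hence $F$ is regular, and for the data (\ref{data}) $F(0)$ is the expression in parentheses in (\ref{main2}). In particular, the limits $t_j\to0$ may be taken one after another.

\subsection{Dressed fields}\label{fields}

Consider an amplitude containing the three particles (\ref{aux3}), with $\ue_3=0$. It may also contain any number of other on-shell states and of insertions $\Phi_{p'}$. We will show that
\begin{equation}\label{lemma}
\lim_{t\to0}\;t^2\frac{\partial^4}{\partial\eta_p^4}A^*(\dots,\Omega_1,\Omega_2,\Omega_3,\dots)=-A^*(\dots,\Phi_p(K,\eta),\dots).
\end{equation}
All the operators are gauge invariant, so we may work in the gauge $p\cdot A=0$.

Expand vectors and spinors in the basis defined by (\ref{flat}),
\begin{equation}
V=V_0\,\lambda\lt+V_1\,\lambda_p\lt+V_1'\,\lambda\lt_p+V_2\,\lambda_p\lt_p,\qquad \psi=\psi_1\lambda+\psi_2\lambda_p ,
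\end{equation}
and similarly for $\bar\psi$. We call the subscript the twist $w$ of the component, both for fields and for derivatives, and give scalars twist one. Twist is the sum of the mass dimension and a boost weight. Every monomial in the Lagrangian thus has twist four. The gauge condition is $A_0=0$, so every remaining field has twist one or two.

The momenta $h_s=\lambda_s\lt_s$ have components of order $t^{-w}$. In a given diagram, call a line \emph{hard} if it lies on a path joining two of the three particles. The hard lines form a tree with three ends. All other lines are independent of $t$, and we call them \emph{soft}. We estimate the factors of a diagram in turn.

\emph{External lines.} Rescale the three particles to $(\lambda_s/t,\,t\lt_s,\,t\eta_s)$. This multiplies the superamplitude by $t^6$. The variable $t\eta_s$ is a combination of $t\eta_p$ and $\eta$ with constant coefficients, so the derivative in (\ref{lemma}) produces $t^4$. Since $t^{2-6+4}=1$, the expression under the limit is a combination, with $t$-independent coefficients, of component amplitudes for the rescaled spinors. Their wave functions, with reference vector $p$ for gluons, have components $O(t^{1-w})$.

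\emph{Hard propagators.} An internal hard line carries momentum $\pm(h_s+\ell)$, where $\ell$ is a non-empty sum of momenta of the other legs. Its denominators are
\begin{equation}
\begin{aligned}
(h_s+\ell)^2&=\frac{2p\cdot\ell}{(\tau_s-\tau_u)(\tau_s-\tau_v)}+O(t^{-1}),\\
p\cdot(h_s+\ell)&=z_s\,p\cdot K+p\cdot\ell+O(t),
\end{aligned}
\end{equation}
with $(z_1,z_2,z_3)=(-\frac52,8,-\frac92)$. The leading terms are nonzero, including for $\ell=-K$. The propagator between components of twists $w$ and $w'$ is homogeneous of twist $w+w'-4$, so it is $O(t^{4-w-w'})$. We may thus assign a factor $t^{2-w}$ to each hard line entering a vertex, and a factor $t^{-3}$ to the whole diagram for its three external hard lines.

\emph{Lagrangian vertices.} Suppose that a vertex has $v\ge2$ hard lines and that its soft fields have total twist $w_0$. Its derivatives and hard fields have total twist $4-w_0$. Together with the factors just assigned, it is $O(t^{2v-4+w_0})$.

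\emph{Operator vertices.} By (\ref{U}) and (\ref{dressed}), a vertex of $\Phi_{p'}$ consists of a factor $X$ with a string of gluons on each side. Here $X$ is a field or, in the term $U^{-1}\partial U$, the total momentum of the right string. Each gluon of a string comes with a denominator $p'\cdot\ell$, where $\ell$ is the total momentum of this gluon and of those farther from $X$.

Let $v\ge2$ of the lines at the vertex be hard. If $\ell$ includes some but not all of them, it contains one or two of the $h_s$. Then $p'\cdot\ell$ is of order $t^{-2}$, because $p\cdot p'\neq0$, and we call this denominator large. All other denominators are nonzero and independent of $t$. The factors $t^{2-w}$ are $O(1)$. There are three cases.
\begin{itemize}
\item $X$ is a hard field. The other $v-1$ hard lines each have a large denominator.
\item All hard lines lie on one string. Then $X$ is $O(1)$, and all hard lines except the one nearest to $X$ have a large denominator.
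\item All hard lines lie on the strings, and both strings contain some. Then $X$ is $O(t^{-2})$, and all $v$ hard lines have a large denominator.
\end{itemize}
In each case the vertex is $O(t^{2v-2})$.

Now multiply the estimates. For a tree with three ends, $\sum(v-2)=1$. The diagram is therefore
\begin{equation}\label{count}
O\big(t^{\,W+2o-1}\big),
\end{equation}
where $o$ is the number of operator vertices on the hard tree and $W$ is the total twist of the soft fields at its Lagrangian vertices. The amplitude has other legs, so $W\ge1$ if $o=0$. Only diagrams with $o=0$ and $W=1$ survive the limit.

In those diagrams the hard tree is joined to everything else by a single line. It carries momentum $K$ and ends on a field of twist one. In our gauge the fields of twist one are exactly the components of $\Phi_p(K,\eta')$. The sum of the soft parts is thus $A^*(\dots,\Phi_p(K,\eta'),\dots)$.

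The hard part is the sum of amputated four-leg diagrams, with the wave function of the state $(\lambda,\lt)$ on the fourth leg. Changing $\zeta$ in (\ref{flat}) changes the components of momenta and wave functions only by terms smaller than the above estimates by $t^2$. In the limit we may therefore set $\zeta=0$ in the hard part, which then becomes the on-shell four-point superamplitude. Since $\la12\ra=\la23\ra=t$ and $\la p\xi\ra=\la p\lambda\ra=1$,
\begin{equation}
t^2\frac{\partial^4}{\partial\eta_p^4}\,\frac{\delta^8(\lambda_p\eta_p+\xi\eta-\lambda\eta')}{\la12\ra\la23\ra\la3\lambda\ra\la\lambda1\ra}\;\longrightarrow\;-\delta^4(\eta-\eta').
\end{equation}
Integration over $\eta'$ gives (\ref{lemma}).

Apply (\ref{lemma}) to the triples in (\ref{F}) one at a time, choosing the gauge anew at each step. Together with section \ref{split}, this proves (\ref{main2}) when all insertions are $\Phi$.

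\subsection{Wilson lines}\label{lines}

We now set $\eta=0$ in one insertion and let $\sigma=2p\cdot K\to0$. Choose a spinor $\tilde\omega$ with $[\omega p]=1$ and write $\la p|K=\alpha\lt_p+\sigma\tilde\omega$, so that $\alpha\to\kappa^*$. Put $e=\lambda_p\tilde\omega$. Since $p\cdot\hat A=0$, we have $\Phi_p(K,0)=\sqrt2\,\sigma\,e\cdot\hat A$.

A pole at $\sigma=0$ occurs in $\hat A$ only when one string carries the whole momentum. This happens only in the term
\begin{equation}
(e\cdot\partial U_p)(K)=\frac{e\cdot K}{p\cdot K}\,(p\cdot\partial U_p)(K)=\frac{\alpha}{\sigma}\,(p\cdot A\,U_p)(K).
\end{equation}
Hence, diagram by diagram in Feynman gauge,
\begin{equation}\label{PhiW}
\Phi_p(K,0)\;\longrightarrow\;-\kappa^*\,\mathcal{W}_p(K).
\end{equation}

On the right-hand side of (\ref{main2}) we have
\begin{equation}\label{softZ}
\cZ^0=\frac1\alpha(\cZ^--\cZ^+)-\frac{\sigma}{\alpha}\,(0,\tilde\omega,0).
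\end{equation}
This is the soft limit of the ratio function. We recall its derivation to see that it applies to our special configuration.

Put $\cZ_N=\beta\cZ_{N-1}+\gamma\cZ_1+\sigma\mathcal{Y}$ in (\ref{BCFW}), at first with generic data. Each five-bracket has a numerator of order $\sigma^4$ and two denominators of order $\sigma$. The point $I_j$ does not depend on $\sigma$, and $\hat N_j\to\cZ_1$, so the two smaller ratio functions stay finite. Thus $\cP_N=\cP_{N-1}+O(\sigma^2)$.

Now take any point where $\beta$, $\gamma$, $\la N{-}2\;N{-}1\;\mathcal{Y}\,1\ra$, $\la N{-}1\;\mathcal{Y}\,1\,2\ra$ and the physical brackets of the $(N-1)$-gon are nonzero. Only two physical brackets of the $N$-gon vanish at $\sigma=0$, each to first order. So $\sigma^2(\cP_N-\cP_{N-1})$ is holomorphic near this point. It is divisible by $\sigma^4$ for generic data, and hence here as well. By (\ref{bracket}) and (\ref{poles}), the conditions hold for (\ref{softZ}).

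The limit therefore deletes $\cZ^0$, while (\ref{PhiW}) changes a factor $-1$ in $\nu$ into $1/\kappa^*$. Repeating this for the other legs proves (\ref{main2}) in general.

\subsection{Integration contour}\label{contour}

Set all $t_j=t$ and keep $\ue$ arbitrary. The bosonic delta functions in (\ref{Omega}) restrict $C$ to the variety $Y$ of $k$-planes that contain $\ul$ and are orthogonal to $\ult$. We have $Y\cong Gr(k-2,N-4)$, of dimension $d=(k-2)(N-k-2)$. Let $d\mu$ be the induced measure and put
\begin{equation}
\omega_t=\frac{\delta^{k\times4}(C\cdot\ue)\;d\mu}{M_1(t)\cdots M_N(t)} .
\end{equation}
With momentum conservation suppressed, $\Omega^k_N[\Gamma]=\nu\oint_\Gamma\omega_0$.

No $M_i(0)$ vanishes identically on $Y$. Indeed, in the gauge where the columns of this minor form the unit matrix, the constraints are linear. They are solvable if $\ul$ has rank two on these columns and $\ult$ has rank two on the others. The former include the first columns of two blocks or the first two columns of one block. The latter include the last columns of two blocks or the last two columns of one block. By (\ref{data}) both ranks equal two.

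For $t\ne0$ the particles (\ref{aux}) are generic, up to little group rescalings. So $A_{k,N}$ is given by the on-shell Grassmannian integral over a BCFW contour. In that integral substitute $C\to Cg$, which is the replacement (\ref{splitC}). For each block the measure gives $(\det g)^k$, and the delta functions give $(\det g)^{-2}$. The product of minors gives $(\det g)^{k-2}\,t^2$ for $r=3$, and $(\det g)^{k-1}$ with $\det g=t$ for $r=2$. The net factor $t^{1-r}$ cancels the prefactor in (\ref{F}), so
\begin{equation}\label{Ft}
F(t)=\oint_{\Gamma(t)}\omega_t\qquad(t\neq0),
\end{equation}
where $\Gamma(t)$ is the BCFW contour.

For $d=0$ we can simply set $t=0$. For $d>0$ the poles may collide, as they did in section 3.1, and we must prove that a contour survives. We use the following consequences of Deligne's mixed Hodge theory \cite{Deligne,PS}. Related uses of this theory for positive geometries appear in \cite{BD}.

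Let $V$ be a smooth variety of dimension $D$, with a smooth compactification whose boundary has simple normal crossings. Consider the small tori around the points where $D$ boundary components meet. We call their rational linear combinations \emph{residue cycles}. They form the lowest weight part $W_{-2D}H_D(V,\mathbb{Q})$, which does not depend on the compactification. Iterated residue contours are residue cycles, since they become such tori after blowing up. The two facts we need are:
\begin{enumerate}
\item[(a)] A residue cycle is zero if all logarithmic $D$-forms integrate to zero over it. Indeed, these forms span $F^DH^D(V)$, which maps onto $\mathrm{gr}^W_{2D}H^D(V)$.
\item[(b)] For a smooth divisor $V_0\subset V$, the sequence
\[
H_{D-1}(V_0)\xrightarrow{\ \text{tube}\ }H_D(V\setminus V_0)\longrightarrow H_D(V)
\]
stays exact when restricted to residue cycles. Indeed, up to a Tate twist it is an exact sequence of mixed Hodge structures.
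\end{enumerate}

Take $V=\{(C,t)\in Y\times\mathbb{C}:\ \prod_iM_i(t)\neq0\}$, and let $V_0$ be its divisor $t=0$. As $t$ runs over a small circle, $\Gamma(t)$ sweeps out a cycle $T$ in $V\setminus V_0$. It describes the BCFW residues followed by a residue in $t$, so it is a residue cycle.

A logarithmic top form on $V$ has at most simple poles along the divisors $M_i=0$. The canonical bundle of $Y$ is $\mathcal{O}(4-N)$, and there are $N$ minors. The form is therefore
\begin{equation}
\frac{f(C,t)\;dt\wedge d\mu}{M_1(t)\cdots M_N(t)},
\end{equation}
where $f$ is polynomial in $t$ and quartic in the Pl\"ucker coordinates of $C$.

Here $\mathcal{N}=4$ supersymmetry enters: the components of $\delta^{k\times4}(C\cdot\ue)$ are \emph{all} the products of four Pl\"ucker coordinates. By (\ref{Ft}), the integral of any logarithmic top form over $T$ is a linear combination of components of $\oint t^eF(t)\,dt$ with $e\ge0$. These vanish, because $F$ is regular at $t=0$.

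By (a), $T$ is zero in the homology of $V$. By (b), it is homologous in $V\setminus V_0$ to the tube over a residue cycle $\Gamma_{tree}$ in $V_0$. The residue formula now gives
\begin{equation}
F(0)=\oint_T\frac{dt}{2\pi i\,t}\wedge\omega_t=\oint_{\Gamma_{tree}}\omega_0 .
\end{equation}
Together with (\ref{main2}), this proves (\ref{main1}), property (i) and the rule in (ii).

By the same count of degrees, the components of $\omega_0$ span a space containing all logarithmic top forms on $V_0$. So (a) shows that $\Gamma_{tree}$ is the only residue cycle with integral $F(0)$, which completes (ii). Finally, the whole argument applies to any single BCFW term that is regular at $t=0$. Property (iii) then follows from appendix \ref{appA}.

\section{Conclusion}

We have proved a Grassmannian integral representation for tree-level amplitudes of $\mathcal{N}=4$ SYM with any number of gauge invariant off-shell legs, each carrying an unconstrained momentum and the full supermultiplet. It contains the conjecture of \cite{BO2} as the special case $p_j\cdot K_j=0$, $\eta_j=0$, and supplies the contour for it. It also shows that every tree-level Green function of the light-cone superfield is determined by on-shell amplitudes with three times as many legs.

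Several questions remain. With two or more insertions of $\Phi$, the contour is fixed uniquely and can be evaluated by the splitting rule, but we have no combinatorial list of its degenerate residues. For parallel Wilson lines the twistors $\cZ_j^0$ coincide, and (\ref{Green}) is a limit taken after the Grassmann derivatives. A formula valid directly at that point would be useful.

Our proof is restricted to tree level. It is natural to evaluate the planar loop integrand at the twistors (\ref{Z}), which would extend the conjecture of \cite{BBO}. Deciding whether this gives the loop corrections to $A^*$ requires control of the divergences of light-like Wilson lines.

\appendix

\section{Reggeon amplitudes and BCFW terms}\label{appA}

Here we show that if all insertions are $\mathcal{W}$, every term obtained by iterating (\ref{BCFW}) is regular at the twistors (\ref{Z}). The cyclic labelling may be chosen freely at each step.

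Let $L$ be the line $\lambda=0$ in twistor space, and write $X_i=(i{-}1\;i)$. By a \emph{marked polygon} we mean a configuration in which some chosen lines $X_i$, no two of them adjacent, are required to meet $L$. Each twistor enters at most one condition, which confines it to the plane through $L$ and its partner. For a given marking the space of configurations is thus irreducible.

Generic reggeon kinematics is a generic point of this space, with the lines $(Z_j^-Z_j^+)$ marked. Indeed, the unmarked lines determine the points $x_i$, and the choice $\lt_{p_j}\propto\la p_j|K_j$ then gives $p_j\cdot K_j=0$.

We use induction on $N$. Any four twistors of a generic marked polygon are independent, since at worst they span two generic lines meeting $L$. So the five-brackets in (\ref{BCFW}) are regular. Each smaller polygon consists of some of the old lines, which keep their marks, and one new unmarked line. It is enough to show that it is again generic for its marking. This is clear for $(1,\dots,N{-}1)$.

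For $(1,\dots,j{-}1,I_j)$, fix $Z_1,\dots,Z_j$. The conditions confine $Z_{N-1}$, and then $Z_N$, at most to a plane each. The plane $(N{-}1\;N\;1)$ can therefore be any generic plane through $Z_1$. Hence $I_j$ is a generic point of $X_j$.

For $(I_j,j,\dots,N{-}1,\hat N_j)$, fix the lines $X_j,\dots,X_N$. The twistor $Z_1$ can still be any generic point. If $X_1$ is marked, its condition is met by sliding $Z_N$ along $X_N$. If $X_2$ is marked, its condition is met by moving $Z_2$, along $X_3$ when $j=3$. Now $I_j$ and $\hat N_j$ are the points where $X_j$ and $X_N$ meet their common transversal through $Z_1$. They are therefore a generic pair of points on these two lines. This completes the induction.

\end{document}
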